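\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Poly}{Poly}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Affine Growth Diagrams by Bending Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhmejanov proved that the generic pairwise distances on a component of a minuscule polygon space in the affine Grassmannian of $GL_m$ form an affine growth diagram, and that each diagram comes from exactly one component. We give a short proof using only linear algebra and elementary facts about varieties. Bending a polygon along a diagonal does not move it out of its component. The local condition then follows by factoring the bending matrix into an upper and a lower triangular matrix.

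We also give a direct proof of his second theorem, that affine growth diagrams of type $(\omega_1,\ldots,\omega_1,\omega_1^*,\ldots,\omega_1^*)$ contain Fomin growth diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Main Definition}
This paper concerns certain arrays of $GL_m$ weights introduced in \cite{Akh}. A \emph{weight} is a vector $x\in\mathbb Z^m$, and it is \emph{dominant} if $x_1\geq\cdots\geq x_m$. The group $W=S_m$ permutes the entries, and $\sort(x)$ is the dominant element of $Wx$. Put $x^*=(-x_m,\ldots,-x_1)$. The \emph{minuscule} weights are $\omega_k=(1^k,0^{m-k})$ and $\omega_k^*$ for $1\leq k<m$. A weight is a \emph{vertical strip} if its entries all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

Throughout, $\vec\lambda=(\lambda^1,\ldots,\lambda^n)$ is a sequence of minuscule weights, with indices read modulo $n$. We draw the staircase $St_n=\{(i,j)\in\mathbb Z^2\mid i\leq j\leq i+n\}$ in matrix coordinates. It has a unit square with northwest corner $(i,j)$ whenever $i<j<i+n$.

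\begin{Def}[\cite{Akh}]
An \emph{affine growth diagram of type $\vec\lambda$} is a family of dominant weights $\gamma_{i,j}$, $(i,j)\in St_n$, with three properties. First, $\gamma_{i,i}=\gamma_{i,i+n}=0$ and $\gamma_{i,i+1}=\lambda^i$. Second, weights at adjacent vertices differ by a vertical strip. Third, each unit square satisfies the \emph{local condition}
\begin{equation}\label{eq:local}
\gamma_{i+1,j+1}=\sort(\gamma_{i+1,j}+\gamma_{i,j+1}-\gamma_{i,j}).
\end{equation}
\end{Def}

Condition \eqref{eq:local} is van Leeuwen's local move \cite{vL1}. For partitions differing by single boxes, such arrays appear in the work of Speyer \cite{Spe}.

\subsection{Polygon Spaces}
Let $\mathcal K=\mathbb C((t))$ and $\mathcal O=\mathbb C[[t]]$. The affine Grassmannian $Gr$ is the set of $\mathcal O$-lattices in $\mathcal K^m$. It has a base point $L_0=\mathcal O^m$ and a distance $d$ with values in dominant weights, recalled in \S\ref{sec:lattices}. The \emph{polygon space} is the variety
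\[
\Poly(\vec\lambda)=\{(g_1,\ldots,g_n)\in Gr^n\mid g_1=L_0,\ d(g_i,g_{i+1})=\lambda^i\text{ for all }i\},
\]
where vertices are also indexed modulo $n$. Our purpose is to give a short proof of the main theorem of \cite{Akh}, which is Theorem \ref{thm:main} below.

\begin{ThmA}
Each irreducible component $Z$ of $\Poly(\vec\lambda)$ has a dense open subset on which all the distances $d(g_i,g_j)$ are constant. Their values $\gamma_{i,j}(Z)$, $(i,j)\in St_n$, form an affine growth diagram of type $\vec\lambda$. The map $Z\mapsto\gamma(Z)$ is a bijection from the components to the affine growth diagrams of type $\vec\lambda$.
\end{ThmA}

The difficulty lies in \eqref{eq:local}, which concerns the quadrilateral $g_i,g_{i+1},g_j,g_{j+1}$. Here is the idea. If one basis of $\mathcal K^m$ diagonalizes all four lattices, then they correspond to four points of $\mathbb Z^m$, and \eqref{eq:local} is modelled on the identity
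\[
x_{j+1}-x_{i+1}=(x_j-x_{i+1})+(x_{j+1}-x_i)-(x_j-x_i)
\]
between such points. The diagonal from $g_i$ to $g_j$ cuts the quadrilateral into two triangles. Each triangle can be diagonalized on its own, and the two bases differ by a matrix $h$ in a parabolic subgroup of $GL_m(\mathbb C)$. We can change $h$ freely by bending the whole polygon along the diagonal. The parabolic subgroup is irreducible, so bending does not leave the component, and we may assume that $h$ is the product of an upper and a lower triangular matrix. The first factor fixes one triangle and the second fixes the other. Thus $h$ disappears, and \eqref{eq:local} follows.

\subsection{Fomin Growth Diagrams}
For a dominant weight $\gamma$, let $\gamma^+$ be the partition formed by its positive entries, and let $\gamma^-=(\gamma^*)^+$. The second main result of \cite{Akh} is proved there by means of Greene's theorem, for $m\geq k$. We obtain it in \S\ref{sec:fomin}, as Theorem \ref{thm:fomin}, by comparing local rules. No assumption on $m$ is needed.

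\begin{ThmB}
Let $n=2k$, and let $\vec\lambda$ consist of $k$ copies of $\omega_1$ followed by $k$ copies of $\omega_1^*$. Let $\gamma$ be an affine growth diagram of type $\vec\lambda$. On $[1,k+1]\times[k+1,n+1]$, the partitions $\gamma^+_{i,j}$ form a Fomin growth diagram growing from the southeast corner, and the $\gamma^-_{i,j}$ form one growing from the northwest corner. On $[k+1,n+1]\times[n+1,n+k+1]$ the same holds with the two corners exchanged.
\end{ThmB}

\subsection{Relation to Earlier Work}
The proof of Theorem A in \cite{Akh} starts from the bijection between components and hives, conjectured by Kamnitzer \cite{Kam} and proved by Goncharov and Shen \cite{GS}. It derives \eqref{eq:local} from a long case analysis of the octahedron recurrence. We use neither ingredient.

The closest earlier argument is that of Fontaine and Kamnitzer \cite[\S3]{FK}, which applies to all semisimple groups. As noted in \cite{Akh}, the local condition can be extracted from it. They describe each component as the closure of a twisted product, and transport components to the polygon space based at $g_2$. They then build a dense twisted subproduct on which the distances from both $g_1$ and $g_2$ are known, these being related by a rotation algorithm on paths. We keep their normal form for triangles, and our triangular factorization is a matrix form of their observation that a certain Borel orbit is dense in a parabolic orbit. Bending replaces the rest. It treats any one unit square directly, with no description of the components, no rotation of components or paths, and no induction along a row. The operation and its name are borrowed from the bending of Euclidean polygons studied by Kapovich and Millson \cite{KM}. An earlier interpretation of local rules by generic flags stable under a nilpotent matrix is in \cite{vL2}.

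The auxiliary statements of \S\ref{sec:geometry} are known, and we prove them so that the argument is complete. Lemma \ref{lem:sort} goes back to \cite{vL1} and \cite[\S2.1]{FK}, Lemma \ref{lem:triangle} to \cite[\S4.1]{FKK} and \cite[\S3.1]{FK}, and Lemma \ref{lem:rows} to \cite{vL1,Akh}. Proposition \ref{prop:paths} is due to Fontaine, Kamnitzer and Kuperberg \cite[\S4.1]{FKK}, following Haines \cite{Hai}. It is needed only for bijectivity. The edge labels of \S\ref{sec:fomin} are those of Viennot \cite{Vie}, allowed here to be negative. Related comparisons between sorting and Fomin's rules are made in \cite{PRW,PS}.

\section{Polygons in the Affine Grassmannian}\label{sec:geometry}
In \S\ref{sec:lattices} we fix notation and define generic polygons. In \S\ref{sec:triangles} we put triangles into normal form. In \S\ref{sec:main} we prove Theorem A, leaving the local condition to \S\ref{sec:proof}.

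\subsection{Lattices and Generic Polygons}\label{sec:lattices}
For a weight $x$, let $t^x=\operatorname{diag}(t^{x_1},\ldots,t^{x_m})$ and $L_x=t^xL_0$. By the Smith normal form, each pair of lattices $(A,B)$ equals $f\cdot(L_0,L_\mu)$ for some $f\in GL_m(\mathcal K)$ and a unique dominant $\mu$, and one defines $d(A,B)=\mu$. Thus $d$ is $GL_m(\mathcal K)$-invariant, and
\[
d(L_x,L_y)=\sort(y-x),\qquad d(B,A)=d(A,B)^*.
\]

The vertices of a polygon all lie between $t^nL_0$ and $t^{-n}L_0$, so $\Poly(\vec\lambda)$ is a subvariety of a product of ordinary Grassmannians. The distance $\mu=d(A,B)$ is equivalent to the list of semicontinuous quantities $\dim B/(B\cap t^rA)=\sum_a\max(r-\mu_a,0)$, $r\in\mathbb Z$. Hence each $d(g_i,g_j)$ takes finitely many values, on locally closed sets. Every component $Z$ therefore has a dense open subset $Z^\circ$ on which all the distances take constant values $\gamma_{i,j}(Z)$. Any two dense open subsets of $Z$ meet, so these values do not depend on the choice of $Z^\circ$. We choose $Z^\circ$ disjoint from the other components, so that \emph{$Z^\circ$ is open in $\Poly(\vec\lambda)$}.

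The stabilizer of $L_x$ in $GL_m(\mathbb C)$ is
\[
P_x=\{h\in GL_m(\mathbb C)\mid h_{ab}=0\text{ whenever }x_a>x_b\}.
\]
It is open in a vector space, hence irreducible. Clearly $P_0=GL_m(\mathbb C)$ and $P_x\cap P_y\subset P_{x+y}$. If $\mu$ is dominant, then $P_\mu$ contains the invertible lower triangular matrices and $P_{-\mu}$ contains the invertible upper triangular ones. We identify $W$ with the permutation matrices, so that $wL_x=L_{wx}$.

\subsection{Triangles with a Minuscule Side}\label{sec:triangles}

\begin{Lem}\label{lem:sort}
For each weight $x$ there is a $w\in W$ such that $wx=\sort(x)$ and $w$ fixes every dominant $\mu$ for which $x-\mu$ is a vertical strip.
\end{Lem}
\begin{proof}
Sort $x$ by repeatedly exchanging adjacent entries with $x_a<x_{a+1}$. If $\mu$ is dominant and $x-\mu$ is a vertical strip, then $0\leq\mu_a-\mu_{a+1}\leq x_a-x_{a+1}+1\leq0$. So the exchange fixes $\mu$, and $x-\mu$ is still a vertical strip afterwards.
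\end{proof}

\begin{Lem}\label{lem:triangle}
Let $\mu,\nu$ be dominant and let $\lambda$ be minuscule.
\begin{enumerate}
\item[(a)] The set $T=\{C\in Gr\mid d(L_0,C)=\lambda,\ d(L_{-\mu},C)=\nu\}$ is nonempty if and only if $\nu-\mu\in W\lambda$. In that case $T=P_{-\mu}L_{\nu-\mu}$.
\item[(b)] If $d(A,B)=\mu$, $d(B,C)=\lambda$ and $d(A,C)=\nu$, then $\nu-\mu\in W\lambda$, and $(A,B,C)=f\cdot(L_0,L_\mu,L_\nu)$ for some $f\in GL_m(\mathcal K)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $C\in T$. Since $\lambda$ is minuscule, $C$ corresponds to a subspace of $L_0/tL_0$ or of $t^{-1}L_0/L_0$, both copies of $\mathbb C^m$. By echelon form, this subspace is the image of a coordinate subspace under an invertible upper triangular matrix $u$. That is, $C=uL_v$ with $v\in W\lambda$. As $u$ fixes $L_{-\mu}$, we get $\nu=\sort(\mu+v)$. By Lemma \ref{lem:sort}, $\nu=\mu+wv$ for some $w$ fixing $\mu$. Hence $\nu-\mu\in W\lambda$, and $C=uw^{-1}L_{\nu-\mu}$ with $uw^{-1}\in P_{-\mu}$. Conversely, if $\nu-\mu\in W\lambda$ then $L_{\nu-\mu}\in T$, and $P_{-\mu}$ preserves $T$. This proves (a).

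For (b), move $(A,B)$ to $(L_{-\mu},L_0)$, use (a) to move $C$ to $L_{\nu-\mu}$, and apply $t^\mu$.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

\begin{Thm}\label{thm:main}
For each component $Z$ of $\Poly(\vec\lambda)$, the weights $\gamma_{i,j}(Z)$ form an affine growth diagram of type $\vec\lambda$. Every affine growth diagram of type $\vec\lambda$ arises from exactly one component.
\end{Thm}

Since $g_{i+n}=g_i$ and $d(B,A)=d(A,B)^*$, the theorem has the following consequence, which is used only in \S\ref{sec:fomin}.

\begin{Cor}\label{cor:symmetry}
Every affine growth diagram satisfies $\gamma_{i+n,j+n}=\gamma_{i,j}$ and $\gamma_{j,i+n}=\gamma_{i,j}^*$.
\end{Cor}

When a unit square is under discussion, we name its corners
\begin{equation}\label{eq:corners}
\begin{pmatrix}\nu&\beta\\ \alpha&\rho\end{pmatrix}
=\begin{pmatrix}\gamma_{i,j}&\gamma_{i,j+1}\\ \gamma_{i+1,j}&\gamma_{i+1,j+1}\end{pmatrix}.
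\end{equation}
The key step is the next proposition, proved in \S\ref{sec:proof} from Lemma \ref{lem:triangle} alone.

\begin{Prop}\label{prop:local}
For each component $Z$, every unit square of $\gamma(Z)$ satisfies $\rho=\sort(\alpha+\beta-\nu)$.
\end{Prop}

\subsubsection{Proof of Bijectivity}
A \emph{minuscule path of type $\vec\lambda$} is a sequence of dominant weights $\mu^1,\ldots,\mu^{n+1}$ with $\mu^1=\mu^{n+1}=0$ and $\mu^{j+1}-\mu^j\in W\lambda^j$ for $1\leq j\leq n$. We compare both components and diagrams with these paths.

\begin{Prop}\label{prop:paths}
The map $Z\mapsto(\gamma_{1,1}(Z),\ldots,\gamma_{1,n+1}(Z))$ is a bijection from the components of $\Poly(\vec\lambda)$ to the minuscule paths of type $\vec\lambda$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:triangle}(b), $\Poly(\vec\lambda)$ is the disjoint union, over all minuscule paths, of the locally closed sets $S$ defined by $d(g_1,g_j)=\mu^j$ for all $j$. We show that each $S$ is nonempty and irreducible, of dimension independent of the path. Their closures are then the components, each occurring once, which proves the proposition.

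Fix a path and put $v^j=\mu^{j+1}-\mu^j$. Let $S_j$ be the variety of chains $(g_1=L_0,g_2,\ldots,g_j)$ with the prescribed side lengths and the prescribed distances from $g_1$. Then $S_{n+1}=S$, because $\mu^{n+1}=0$. For $h_j\in P_{-\mu^j}$, define $f_1=1$ and $f_{j+1}=f_jh_jt^{v^j}$. By induction $f_jL_{-\mu^j}=L_0$. So if $g_j=f_jL_0$, then $(g_1,g_j)=f_j\cdot(L_{-\mu^j},L_0)$. By Lemma \ref{lem:triangle}(a), the choices for $g_{j+1}$ are then exactly the lattices $f_jh_jL_{v^j}=f_{j+1}L_0$. It follows that $S_j$ is the image of $P_{-\mu^1}\times\cdots\times P_{-\mu^{j-1}}$ under a morphism, so it is nonempty and irreducible. It also follows that every fiber of $S_{j+1}\to S_j$ is isomorphic to the orbit $P_{-\mu^j}L_{v^j}$.

Write $\mu=\mu^j$ and $v=v^j$. This orbit has dimension
\[
\dim P_{-\mu}-\dim(P_{-\mu}\cap P_v)=\#\{(a,b)\mid\mu_a\geq\mu_b,\ v_a>v_b\}=\#\{a<b\mid v_a>v_b\},
\]
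where the last equality holds because $\mu$ and $\mu+v$ are dominant. Put $\langle x\rangle=\sum_{a<b}(x_a-x_b)$, and let $N_\pm$ be the number of pairs $a<b$ with $v_a-v_b=\pm1$. Then $\langle v\rangle=N_+-N_-$ and $\langle\lambda^j\rangle=N_++N_-$, so the orbit has dimension $N_+=\frac12\langle\lambda^j+v^j\rangle$. Since $\sum_jv^j=0$, adding over $j$ gives $\dim S=\frac12\sum_j\langle\lambda^j\rangle$.
\end{proof}

\begin{Lem}\label{lem:rows}
Let $\gamma$ be an affine growth diagram of type $\vec\lambda$.
\begin{enumerate}
\item[(a)] Every unit square satisfies $\nu=\sort(\alpha+\beta-\rho)$.
\item[(b)] Along the edges of $St_n$ we have $\gamma_{i,j+1}-\gamma_{i,j}\in W\lambda^j$ and $\gamma_{i,j}-\gamma_{i+1,j}\in W\lambda^i$.
\item[(c)] The row $(\gamma_{1,1},\ldots,\gamma_{1,n+1})$ is a minuscule path of type $\vec\lambda$, and it determines $\gamma$.
\end{enumerate}
\end{Lem}
\begin{proof}
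The weight $\alpha+\beta-\nu$ differs from each of $\alpha$ and $\beta$ by a vertical strip. By Lemma \ref{lem:sort}, $\rho=\alpha+\beta-w\nu$ for some $w$ fixing $\alpha$ and $\beta$. This gives (a). It also gives $\rho-\alpha=w(\beta-\nu)$ and $\beta-\rho=w(\nu-\alpha)$. So the $W$-orbit of the first difference in (b) is independent of $i$, and that of the second is independent of $j$. Taking $i=j$ in the first and $j=i+1$ in the second proves (b), and hence the first claim of (c). Finally, every row begins and ends with $0$. A row therefore determines the row below it from left to right by \eqref{eq:local}, and the row above it from right to left by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The boundary values of $\gamma(Z)$ are correct by the definition of $\Poly(\vec\lambda)$. Adjacent weights differ by vertical strips by Lemma \ref{lem:triangle}(b), applied to the triangles $(g_i,g_j,g_{j+1})$ and $(g_j,g_i,g_{i+1})$ of a polygon in $Z^\circ$. The local condition is Proposition \ref{prop:local}. So we have maps
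\[
\{\text{components}\}\longrightarrow\{\text{affine growth diagrams}\}\longrightarrow\{\text{minuscule paths}\},
\]
the second of which takes row $1$. The second map is injective by Lemma \ref{lem:rows}(c), and the composite is bijective by Proposition \ref{prop:paths}. Hence the first map is bijective.
\end{proof}

\section{Fomin Diagrams inside Affine Growth Diagrams}\label{sec:fomin}
This section proves Theorem B. It plays no part in the proof of Theorem A.

\subsection{Fomin's Rules}
We use the column version of the rules of \cite{Fom}, as in \cite{Akh}. Take a $k\times k$ grid with one marked square in each row and column. A \emph{Fomin growth diagram} growing from a given corner labels the vertices by partitions, with the empty partition along the two sides through that corner. In each square let $\kappa$ be the label nearest that corner, $\pi$ the farthest, and $\sigma,\tau$ the other two. The rules are as follows.
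\begin{enumerate}
\item[(F1)] If $\sigma\neq\tau$, then $\pi=\sigma\cup\tau$.
\item[(F2)] If $\sigma=\tau$ is $\kappa$ plus a box in column $r$, then $\pi$ is $\sigma$ plus a box in column $r+1$.
\item[(F3)] If $\sigma=\tau=\kappa$, then $\pi$ is $\kappa$ plus a box in column $1$ when the square is marked, and $\pi=\kappa$ otherwise.
\end{enumerate}

\subsection{Comparing the Local Rules}

\begin{Thm}\label{thm:fomin}
Let $n=2k$ and let $\gamma$ be an affine growth diagram of type $(\omega_1,\ldots,\omega_1,\omega_1^*,\ldots,\omega_1^*)$, with $k$ weights of each kind. On $R=[1,k+1]\times[k+1,n+1]$, the arrays $\gamma^+$ and $\gamma^-$ are Fomin growth diagrams growing from the southeast and from the northwest, respectively. On $R'=[k+1,n+1]\times[n+1,n+k+1]$ they are Fomin growth diagrams growing from the northwest and from the southeast, respectively.
\end{Thm}
\begin{proof}
By Lemma \ref{lem:rows}(b), each step east or south in $R$ lowers one entry of the weight by $1$. Give the edge the label $c$ if this entry goes from $c$ to $c-1$. By dominance it must be the last entry equal to $c$. The step removes a box from column $c$ of $\gamma^+$ if $c\geq1$, and leaves $\gamma^+$ unchanged if $c\leq0$. The northeast and southwest corners of $R$ carry the weight $0$. So there are no negative entries on the top and left sides of $R$, where all labels are therefore at least $1$. Likewise there are no positive entries on the bottom and right sides, where all labels are at most $0$ and $\gamma^+$ is empty.

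Consider a square \eqref{eq:corners} whose top and left edges have labels $c$ and $c'$. If $c\neq c'$, then $\alpha+\beta-\nu$ is the entrywise minimum of $\alpha$ and $\beta$. It is already dominant, so opposite edges have equal labels. If $c=c'$, then $\alpha=\beta$, and $\rho$ is obtained by lowering the same entry again and sorting. So the bottom and right edges both have label $c-1$.

Mark the squares with $c=c'=1$. Along a row of squares, the labels of the vertical edges start positive, end nonpositive, and drop by $0$ or $1$ at each square. They pass from $1$ to $0$ exactly once, so the row has exactly one marked square. The same holds for columns.

Now take $(\kappa,\sigma,\tau,\pi)=(\rho^+,\alpha^+,\beta^+,\nu^+)$. If $c,c'\leq0$, these four partitions agree, which is (F3) for an unmarked square. Otherwise we get (F1) if $c\neq c'$, rule (F2) with $r=c-1$ if $c=c'\geq2$, and (F3) for a marked square if $c=c'=1$. This proves the claim about $\gamma^+$ on $R$.

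Next rotate $R$ by a half turn and dualize every weight. Steps east and south still lower one entry by $1$, the northeast and southwest corners are still $0$, and \eqref{eq:local} still holds by Lemma \ref{lem:rows}(a). The argument above used nothing else, so it gives the claim about $\gamma^-$ on $R$. Finally, by Corollary \ref{cor:symmetry} the array on $R'$ is the transpose of the array on $R$ with all weights dualized. This exchanges $\gamma^+$ and $\gamma^-$, and Fomin's rules are invariant under transposing the grid.
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:proof}
Fix a component $Z$, a polygon $p=(g_1,\ldots,g_n)\in Z^\circ$, and indices $i<j<i+n$. Let $\nu,\alpha,\beta,\rho$ be the corners \eqref{eq:corners} of the corresponding square of $\gamma(Z)$.

\subsection{Bending Along a Diagonal}
Suppose that $\varphi\in GL_m(\mathcal K)$ fixes $g_i$ and $g_j$. Apply $\varphi$ to the arc $g_j,g_{j+1},\ldots,g_{i+n}$ and leave the arc $g_i,g_{i+1},\ldots,g_j$ in place. The two arcs still meet at their ends, and no side length changes. If the first vertex of the polygon lies in the interior of the moved arc, restore the base point by applying $\varphi^{-1}$ to all the vertices, which changes no distance. The result is a point of $\Poly(\vec\lambda)$, which we call \emph{$p$ bent by $\varphi$}. The distance from its vertex $i+1$ to its vertex $j+1$ is $d(g_{i+1},\varphi g_{j+1})$.

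\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (A) at (0,0);
\coordinate (B) at (0.6,1.2);
\coordinate (C) at (5,0);
\coordinate (D) at (4.4,-1.2);
\draw[very thick] (A) -- node[left] {$\lambda^i$} (B);
\draw[very thick] (C) -- node[right] {$\lambda^j$} (D);
\draw (B) -- node[above] {$\alpha$} (C);
\draw (A) -- node[below] {$\beta$} (D);
\draw[dashed] (A) -- node[above] {$\nu$} (C);
\node[left] at (A) {$L_{-\nu}$};
\node[above] at (B) {$L_{-\alpha}$};
\node[right] at (C) {$L_0$};
\node[below] at (D) {$hL_{\beta-\nu}$};
\end{tikzpicture}
\caption{The vertices $i,i+1,j,j+1$, clockwise from the left, after a change of basis. Bending along the dashed diagonal varies $h$.\label{fig:bend}}
\end{figure}

\subsection{Completing the Proof}
By Lemma \ref{lem:triangle}(b), the triangle $(g_j,g_i,g_{i+1})$ is a translate of $(L_0,L_{\nu^*},L_{\alpha^*})$. Reversing the order of the coordinates, we find $f\in GL_m(\mathcal K)$ with
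\[
(g_j,g_i,g_{i+1})=f\cdot(L_0,L_{-\nu},L_{-\alpha}).
\]
By Lemma \ref{lem:triangle}(a), $g_{j+1}=fh_0L_{\beta-\nu}$ for some $h_0\in P_{-\nu}$. For $h\in P_{-\nu}$, let $p(h)$ be $p$ bent by $fhh_0^{-1}f^{-1}$, which fixes $g_i$ and $g_j$. Then $h\mapsto p(h)$ is a morphism $P_{-\nu}\to\Poly(\vec\lambda)$ with $p(h_0)=p$. The distance from vertex $i+1$ to vertex $j+1$ of $p(h)$ is $d(L_{-\alpha},hL_{\beta-\nu})$; see Figure \ref{fig:bend}.

Consider two open conditions on $h$. The first is that $p(h)\in Z^\circ$, and it holds at $h_0$. The second is that all the lower right principal minors of $h$ are nonzero, and it holds at the identity. Since $P_{-\nu}$ is irreducible, some $h$ satisfies both.

By Gaussian elimination, $h=ul$ with $u$ upper triangular and $l$ lower triangular. Since $\alpha$ and $\nu$ are dominant, $u$ fixes $L_{-\alpha}$ and lies in $P_{-\nu}$. So $l=u^{-1}h$ lies in $P_{-\nu}$. Since $\beta$ is dominant, $l$ also lies in $P_\beta$, and hence it fixes $L_{\beta-\nu}$. As $p(h)\in Z^\circ$, we conclude that
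\[
\rho=d(L_{-\alpha},\,ulL_{\beta-\nu})=d(u^{-1}L_{-\alpha},\,lL_{\beta-\nu})=d(L_{-\alpha},L_{\beta-\nu})=\sort(\alpha+\beta-\nu).
\]
This proves Proposition \ref{prop:local}, and with it Theorem A.\qed

\begin{Rem}
The argument used only that $\lambda^i$ and $\lambda^j$ are minuscule. So \eqref{eq:local} holds generically at this square on every component, even if the other side lengths are arbitrary dominant weights.
\end{Rem}

\end{document}
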